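\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf{1}}

\title{Separating Two Points with Obstacles in the Plane:\\
A Simpler Proof of the Upper Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \defn{point-separation} problem asks for a lightest subset of $n$ weighted
obstacles that blocks every path between two points of the plane.
Spalding-Jamieson and Naredla reduced it to shortest paths in a homology cover,
and derived faster algorithms in several models. Their
$\tO(n^{(3+\omega)/2})$ bound for general obstacles calls a recent algorithm
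for vertex-weighted all-pairs shortest paths. We give a simpler proof of their
reduction and upper bounds. The reduction becomes a short two-colouring
argument. The general bound comes from running Dijkstra's algorithm from all
sources in lockstep, with ordinary matrix multiplication as the only imported
tool. This takes $O(n^{(3+\omega)/2}\log n)$ deterministic time for
non-negative real weights.
\end{abstract}

\section{Introduction}

Let $s$ and $t$ be points in the plane, and consider $n$ \defn{obstacles}, each
a curve (possibly together with its interior) with a weight $w(\gamma)\ge0$.
A set of obstacles \defn{separates} $s$ and $t$ if its union meets every
$s$--$t$ path. The \defn{$(s,t)$ point-separation problem} is to find a
separating set of minimum weight. For instance, a farmer may want the cheapest
choice of fences that keeps a goat out of the vegetable patch.

As in the work of Spalding-Jamieson and Naredla~\cite{SN}, the curves are
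assumed to form a finite plane graph, their arrangement, but need not be in
general position. We use the three input models of that paper.
\begin{itemize}
\item \defn{Specific obstacle types.} The obstacles are explicitly given disks,
segments, or polylines with $O(1)$ segments.
\item \defn{The oracle model.} A simple $s$--$t$ path $\pi$ is fixed, as is a
point $x_\gamma$ on each obstacle $\gamma$. In $O(1)$ time we can ask whether
an obstacle separates $s$ and $t$ alone, and whether $\gamma\cup\delta$
contains a path from $x_\gamma$ to $x_\delta$ that crosses $\pi$ a given number
of times modulo~$2$.
\item \defn{The arrangement model.} We receive the arrangement as a plane graph
with $k$ vertices, with the faces of $s$ and $t$ marked. The obstacles are
connected subgraphs of total size $m$. For curves, $m$ is proportional to the
number of obstacle-vertex incidences.
\end{itemize}

\subsection{Prior Work}

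Cabello and Giannopoulos~\cite{CG} solved the oracle version in $O(n^3)$ time,
and Kumar, Lokshtanov, Saurabh and Suri~\cite{KLSS} treated arrangements.
Together with Xue~\cite{KLSSX}, the latter authors characterized separating
sets by odd cycles in a labelled intersection graph, and found such cycles by
searching a doubled graph. Spalding-Jamieson and Naredla~\cite{SN} viewed the
doubled graph as an intersection graph in the homology cover, and applied
all-pairs shortest-path (APSP) algorithms to it. Lynch and
Spalding-Jamieson~\cite{LS} built approximation algorithms on this reduction.

The deepest ingredient of~\cite{SN} is the vertex-weighted APSP algorithm of
Abboud, Fischer, Jin, Vassilevska Williams and Xi~\cite{AFJVX}, which builds on
work of Chan~\cite{Chan10}. It combines rectangular Boolean min-plus products,
hop-bounded distances, and a hierarchy of pivot sets that hit long shortest
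paths. The pivots must also be derandomized.

\subsection{Results and Organization}

We reprove the main result of~\cite{SN}. (That paper also contains conditional
lower bounds, which are a separate matter and are not revisited here.)

\begin{theorem}\label{thm:main}
The $(s,t)$ point-separation problem reduces to the shortest-path problem of
Theorem~\ref{thm:reduction}, and can be solved within the times listed in
Table~\ref{tab:results}.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lcll}
\toprule
\textbf{Model} & \textbf{Weights} & \textbf{Time} & \textbf{Proof}\\
\midrule
Oracle & Yes & $O(n^{(3+\omega)/2}\log n)$ & Thm.~\ref{thm:weighted}\\
Oracle, $r$ intersecting pairs & Yes & $O(nr+n^2\log n)$ & Sec.~\ref{sec:weighted}\\
Oracle & No & $O(n^\omega\log n)$ & Thm.~\ref{thm:unweighted}\\
Arrangement, $\kappa=\min(n,k)$ & Yes & $O(\kappa m+\kappa^2\log\kappa)$ & Thm.~\ref{thm:arrangement}\\
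Disks & No & $O(n^2\log n)$ & Thm.~\ref{thm:geom-unweighted}\\
Segments & No & $O(n^{7/3}\log^{1/3}n)$ & Thm.~\ref{thm:geom-unweighted}\\
Axis-aligned segments & No & $O(n^2\log\log n)$ & Thm.~\ref{thm:geom-unweighted}\\
Segments & Yes & $\tO(n^{7/3})$ & Thm.~\ref{thm:geom-weighted}\\
Axis-aligned segments & Yes & $\tO(n^2)$ & Thm.~\ref{thm:geom-weighted}\\
Segments with no $c$-clique, $c=O(1)$ & Yes & $\tO(n^2)$ & Thm.~\ref{thm:geom-weighted}\\
\bottomrule
\end{tabular}
\caption{The upper bounds. Each segment row also covers polylines made of
$O(1)$ such segments. As is customary, $O(n^\omega)$ denotes the cost of an
$n\times n$ matrix product, and $\tO$ hides logarithmic factors.}
\label{tab:results}
\end{table}

Section~\ref{sec:homology} proves the reduction. The characterization itself
is due to~\cite{KLSSX,SN}. We derive it by gluing two-colourings, as in
Harary's theorem on balanced signed graphs~\cite{Har}. This avoids constructing
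a covering space or rerouting curves through the points $x_\gamma$.

Section~\ref{sec:algorithms} gives the algorithms. The main simplification is
in Section~\ref{sec:weighted}, where one binary tree of counters replaces all
the machinery of~\cite{AFJVX}. Two familiar devices go into it: searching a
graph by listing and deleting undiscovered neighbours (see, e.g.,~\cite{DKP}),
and buffering updates until fast matrix multiplication can apply them
(see, e.g.,~\cite{San}). We do not know of an earlier use of them for
vertex-weighted APSP. The remaining subsections largely follow~\cite{SN}, in
shortened form. They import planar geometric subroutines, but no APSP theorem.

\section{Homology and Obstacles via Two-Colourings}\label{sec:homology}

Fix a simple $s$--$t$ path $\pi$ that meets the curves in finitely many points
and arcs. Points of $\pi$ count as lying on its left. Equivalently, we push
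$\pi$ slightly to the right, so that it misses the vertices of the arrangement
and crosses the edges transversally.

A \defn{colouring} of a set $K\subset\mathbb R^2\setminus\{s,t\}$ is a map
$K\to\{0,1\}$ that changes value exactly across $\pi$. That is, it is locally
constant off $\pi$, and near each point of $K\cap\pi$ it takes one value on the
left of $\pi$ and the other on the right. This condition is local, so
colourings of several obstacles that agree on all overlaps combine into a
colouring of the union.

\begin{lemma}\label{lem:colour}
A union $K$ of obstacles with $s,t\notin K$ has a colouring if and only if it
does not separate $s$ and $t$.
\end{lemma}

\begin{proof}
Suppose an $s$--$t$ path $\pi'$ avoids $K$. Colour each point of $K$ by the
parity of the winding number of the closed curve $\pi\cup\pi'$ around it. This
parity changes only across $\pi$ and $\pi'$, and $K$ does not meet $\pi'$, so
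we have a colouring.

Suppose $K$ separates. In the arrangement of its curves, let $F$ be the face
containing $s$. Then $t\notin F$, so $\pi$ leaves $F$ once more than it enters.
Hence one of the closed walks bounding $F$ crosses $\pi$ an odd number of
times. No colouring can return to its starting value along that walk.
\end{proof}

\subsection{Obstacles and Their Lifts}

We set aside every obstacle that separates $s$ and $t$ alone, and compare the
lightest of them with our answer at the end. Each remaining obstacle is
connected, so by Lemma~\ref{lem:colour} it has exactly two colourings. We call
them its \defn{lifts}, give them its weight, and write $\bar a$ for the lift
complementary to $a$.

Let $H$ be the graph on the lifts in which \emph{two lifts are adjacent when
they give some point the same colour}. The map $a\mapsto\bar a$ is an
automorphism of $H$. For a set $C$ of obstacles, let $H[C]$ be the subgraph
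induced by their lifts.

\begin{lemma}\label{lem:glue}
A set $C$ separates $s$ and $t$ if and only if $H[C]$ contains a path from some
lift $a$ to $\bar a$.
\end{lemma}

\begin{proof}
If $C$ does not separate, its union has a colouring $\chi$. Each lift in $H[C]$
agrees with $\chi$ either on its whole obstacle or nowhere. No edge joins these
two kinds of lift, and $a$ and $\bar a$ are always of different kinds.

If there is no such path, complementation pairs up the components of $H[C]$.
Keep one component from each pair, and thus one lift of each obstacle. Two kept
lifts $a,b$ cannot disagree at a point, since $a$ would then be adjacent to the
discarded lift $\bar b$. So the kept lifts combine into a colouring of the
union, and $C$ does not separate.
\end{proof}

The \defn{length} of a path is the total weight of its vertices other than the
first. Let $d$ be the resulting distance.

\begin{theorem}\label{thm:reduction}
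The minimum weight of a separating set is $\min_a d(a,\bar a)$, and the
obstacles along a path attaining this minimum form an optimal solution.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:glue}, the obstacles along a path from $a$ to $\bar a$
separate. They weigh at most the length of the path, since the first obstacle
is also the last. Conversely, if $C$ separates, take a path in $H[C]$ with
complementary ends and as few edges as possible. Only its two ends share an
obstacle, so its length is at most $w(C)$.
\end{proof}

One oracle call decides adjacency in $H$. Indeed, let $\gamma^i$ be the lift of
$\gamma$ with colour $i$ at $x_\gamma$. If $\gamma^i$ and $\delta^j$ agree at a
point $p$, then a path from $x_\gamma$ to $p$ in $\gamma$, continued to
$x_\delta$ in $\delta$, has crossing parity $i+j$. If they agree nowhere, then
$\gamma^i$ and $\delta^{1-j}$ combine into a colouring of $\gamma\cup\delta$,
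and no path has that parity. Thus $H$ is the ``intersection graph in the
homology cover'' of~\cite{SN}, and can be built in $O(n^2)$ time.

\section{Algorithmic Results}\label{sec:algorithms}

Let $V$ be the vertex set of $H$, let $N=|V|\le 2n$, let $A$ be the adjacency
matrix, and let $\Gamma(u)$ be the neighbourhood of $u$. We write $\one_X$ for
the indicator vector of $X\subseteq V$.

\subsection{Weighted Obstacles in the Oracle Model}\label{sec:weighted}

With vertex weights, Dijkstra's algorithm from a source $a$ takes the following
form. Keep the set $U$ of undiscovered vertices. Begin by deleting $a$ from
$U=V$ and queueing it with label $0$. Repeatedly extract the queued vertex $u$
of smallest label and \defn{scan} it: delete each $v\in\Gamma(u)\cap U$ from
$U$, and queue it with label $d(a,u)+w(v)$ and parent $u$. This first label of
$v$ is final, because vertices are extracted in order of distance and all edges
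into $v$ have the same length.

Apart from finding the sets $\Gamma(u)\cap U$, a run takes $O(N\log N)$ time.
Adjacency lists therefore give $O(nr+n^2\log n)$ time for all runs when $r$
pairs of obstacles intersect. For dense graphs we scan differently.

\begin{lemma}\label{lem:scan}
Let $1\le q\le N$ be an integer. After $O(N^2)$ preprocessing shared by all
runs, one run can be carried out using $O(Nq\log N)$ time and $O((N/q)\log N)$
\defn{requests}, each for the product of $A$ with a $0/1$ vector.
\end{lemma}

\begin{proof}
Take a balanced binary tree with leaf set $V$, and identify each node with the
set $B$ of leaves below it. Node $B$ stores a buffer $Z_B\subseteq B\setminus U$
of fewer than $q$ vertices, and the vector
\[
  c_B=A\,\one_{(U\cap B)\cup Z_B}.
\]
Initially $Z_B=\emptyset$ and $c_B=A\one_B$. These initial vectors are computed
once, by adding the vectors of the children, and each run starts with pointers
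to them. At any time we can \emph{test} $B$ against a vertex $u$ in $O(q)$
time, by evaluating
\[
  |\Gamma(u)\cap U\cap B| \;=\; c_B[u]-\sum_{z\in Z_B}A[u,z].
\]

To scan $u$, descend from the root, entering only nodes whose test is positive.
The leaves entered are exactly $\Gamma(u)\cap U$, and we then delete them one
at a time. To delete $v$ from $U$, append it to $Z_B$ for every node $B\ni v$.
The vectors $c_B$ remain correct. Whenever a buffer $Z_B$ reaches size $q$,
empty it and request $A\one_{U\cap B}$ as the new $c_B$.

Each vertex is deleted at most once and has $O(\log N)$ ancestors. Every node
tested in a scan is the root, or a child of an ancestor of a vertex deleted in
that scan. So a run makes $O(N\log N)$ tests and $O(N\log N)$ appends, and each
request uses up $q$ appends.
\end{proof}

The requests within a run depend on one another. Those of different runs do
not, and they all involve the same matrix $A$.

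\begin{theorem}\label{thm:weighted}
In the oracle model, weighted point-separation can be solved deterministically
in $O(n^{(3+\omega)/2}\log n)$ time.
\end{theorem}

\begin{proof}
Start one run from each vertex of $H$, and proceed in rounds. In each round,
advance every unfinished run to its next request. Write the requested vectors
as the columns of a matrix $X$, compute $AX$, and give each run its column.
A round costs $O(N^\omega)$, including the writing of $X$. By
Lemma~\ref{lem:scan}, all runs finish within $O((N/q)\log N)$ rounds, so the
total time is
\[
  O\bigl(N^2q\log N+(N^{\omega+1}/q)\log N\bigr).
\]
Choose $q=\lceil N^{(\omega-1)/2}\rceil$ and apply Theorem~\ref{thm:reduction}.
\end{proof}

Weights are only added and compared, and no property of $H$ was used. The same
algorithm thus solves APSP in any directed graph with non-negative real vertex
weights. Unlike~\cite{AFJVX}, it does not handle negative weights, which do not
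arise here.

\subsection{Unweighted Obstacles in the Oracle Model}

\begin{theorem}\label{thm:unweighted}
In the oracle model, unweighted point-separation can be solved in
$O(n^\omega\log n)$ time.
\end{theorem}

\begin{proof}
Let $M=I+A$. The Boolean power $M^j$ has a nonzero entry of the form
$(a,\bar a)$ exactly when the optimum is at most $j$. Compute $M,M^2,M^4,\dots$
until the exponent reaches $N$. If the last power has no such entry, no set
separates. Otherwise find the largest $j$ for which $M^j$ has none, bit by bit
from the top, with one product per bit. Then $M^{j+1}$ reveals an optimal $a$,
and one breadth-first search gives the path.
\end{proof}

\subsection{Weighted Obstacles in the Arrangement Model}

\begin{theorem}\label{thm:arrangement}
In the arrangement model, weighted point-separation can be solved in
$O(\kappa m+\kappa^2\log\kappa)$ time, where $\kappa=\min(n,k)$.
\end{theorem}

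\begin{proof}
Let $\pi$ follow a simple path in the dual graph. Traversing each obstacle
finds its lifts, or shows that it has none, in $O(m)$ time overall. For each
arrangement vertex $v$, create complementary nodes $(v,0)$ and $(v,1)$ of
weight $0$. Join each lift $a$ to $(v,a(v))$ for all $v$ on its obstacle. This
bipartite graph has $O(m)$ edges. Two lifts share a neighbour exactly when they
are adjacent in $H$, so their distances are as in $H$.

A walk from $x$ to $\bar x$ through $y$ yields a walk of the same length from
$y$ to $\bar y$: follow it from $y$ to $\bar x$, and then follow the complement
of its first part. Hence it suffices to run Dijkstra's algorithm from the
$O(\kappa)$ nodes on the smaller side. Only that side needs to be kept in a
Fibonacci heap, because a node on the other side gets its final label when
first reached, and we can relax its edges at once. Each run takes
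$O(m+\kappa\log\kappa)$ time.
\end{proof}

\subsection{Specific Obstacle Types without Weights}

Let $\pi$ be the segment $st$, and let $\ell$ be its line. Intersect every disk
or segment with the two closed half-planes of $\ell$, and call the nonempty
results \defn{pieces}. Pieces are convex and miss $s$ and $t$, so a lift is
constant on each left piece. It is also constant on each right piece, once we
reverse its colour at the points of $\pi$. This reversal treats all lifts
alike, so it does not affect where they agree. Each lift therefore consists of
$O(1)$ pieces, each with one of four \defn{labels}: its side and its colour.
The definition of $H$ now reads as follows.

\begin{observation}\label{obs:pieces}
Two lifts are adjacent if and only if they have intersecting pieces with the
same label.
\end{observation}

\begin{fact}\label{fact:static}
Given $x=O(n)$ red and blue pieces from one half-plane, we can find all blue
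pieces that meet a red one in $O(xg)$ time. Here $g=\log\log n$ for
axis-aligned segments, after one initial sort~\cite{CS};
$g=(n\log n)^{1/3}$ for arbitrary segments~\cite{Chaz,CS}; and $g=\log n$ for
disks (Appendix~\ref{app:disks}).
\end{fact}

\begin{theorem}\label{thm:geom-unweighted}
For these obstacle types, unweighted point-separation can be solved in
$O(n^2g)$ time.
\end{theorem}

\begin{proof}
We use the search of Chan and Skrepetos~\cite{CS}. Given sets $X,Y$ of lifts,
one use of Fact~\ref{fact:static} per label finds the members of $Y$ with a
neighbour in $X$, in $O((|X|+|Y|)g)$ time.

Build a breadth-first tree in each component of $H$ by brute force, in $O(n^2)$
time overall. This gives the distances from the roots. Process the other
vertices from the top down. If $a$ has parent $b$, then $|d(a,v)-d(b,v)|\le1$
for all $v$ in the component. So, if $X$ is the set at distance $i$ from $a$,
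we can find the set at distance $i+1$ by letting $Y$ consist of the unreached
$v$ with $d(b,v)\in\{i,i+1,i+2\}$. Each vertex occurs once in an $X$ and at
most three times in a $Y$, so each source costs $O(ng)$. A final brute-force
search from the best source recovers the path.
\end{proof}

The bound for disks also covers circles that do not enclose both $s$ and $t$.
A circle enclosing one of the points separates alone, and a circle enclosing
neither blocks the same $s$--$t$ paths as its disk.

\subsection{Specific Obstacle Types with Weights}

A \defn{biclique cover} of a graph is a family of pairs $(X_i,Y_i)$ of vertex
sets such that distinct vertices $u,v$ are adjacent exactly when
$(u,v)\in X_i\times Y_i$ for some $i$. Its size is $\sum_i(|X_i|+|Y_i|)$. We
use the same known covers as~\cite{SN}.

\begin{fact}[\cite{Chan23,Mat}]\label{fact:cover}
The intersection graph of $x$ segments has a biclique cover whose size and
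construction time are $\tO(x^{4/3})$. Both drop to $\tO(x)$ if the segments are
axis-aligned, or if the graph has no $c$-clique for a constant~$c$.%
\footnote{Chan~\cite{Chan23} states the first bound with a factor
$x^\varepsilon$. The factor is polylogarithmic when the canonical subsets come
from Matou\v sek's multilevel range-searching structures~\cite{Mat}.}
\end{fact}

\begin{theorem}\label{thm:geom-weighted}
Weighted point-separation can be solved in $\tO(n^{7/3})$ time for segments,
and in $\tO(n^2)$ time for segments that are axis-aligned or have no
$c$-clique. The same holds for polylines made of $O(1)$ such segments.
\end{theorem}

\begin{proof}
A segment contributes at most one piece to each label, so the pieces with one
label inherit the hypothesis. Apply Fact~\ref{fact:cover} to each label and
replace pieces by their lifts. By Observation~\ref{obs:pieces}, this gives a
biclique cover of $H$, say of size $S$. To scan $u$, take each pair with
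$u\in X_i$ that this run has not yet used, and discover the vertices of
$Y_i\cap U$. A used pair has nothing left to discover. Each run therefore takes
$O(S+n\log n)$ time.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

For general obstacles, the upper bounds of~\cite{SN} need only two-colourings,
Dijkstra's algorithm and matrix multiplication. We close with two questions.
\begin{itemize}
\item Each request in Lemma~\ref{lem:scan} could instead ask for $A\one_{Z_B}$,
whose input has only $q$ nonzero entries. Can this sparsity be exploited?
\item Theorem~\ref{thm:reduction} needs only the smallest of $n$ distances. Can
it be found in $\tO(n^\omega)$ time for arbitrary weights?
\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{AFJVX} A.~Abboud, N.~Fischer, C.~Jin, V.~Vassilevska Williams and
Z.~Xi. All-pairs shortest paths with few weights per node. STOC 2025.
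arXiv:2506.20017.
\bibitem{Aur} F.~Aurenhammer. Improved algorithms for discs and balls using
power diagrams. \emph{J. Algorithms} 9, 1988.
\bibitem{CG} S.~Cabello and P.~Giannopoulos. The complexity of separating
points in the plane. \emph{Algorithmica} 74, 2016.
\bibitem{Chan10} T.~M. Chan. More algorithms for all-pairs shortest paths in
weighted graphs. \emph{SIAM J. Comput.} 39, 2010.
\bibitem{Chan23} T.~M. Chan. Finding triangles and other small subgraphs in
geometric intersection graphs. SODA 2023. arXiv:2211.05345.
\bibitem{CS} T.~M. Chan and D.~Skrepetos. All-pairs shortest paths in geometric
intersection graphs. \emph{J. Comput. Geom.} 10, 2019.
\bibitem{Chaz} B.~Chazelle. Cutting hyperplanes for divide-and-conquer.
\emph{Discrete Comput. Geom.} 9, 1993.
\bibitem{DKP} L.~Duraj, F.~Konieczny and K.~Pot\c{e}pa. Better diameter
algorithms for bounded VC-dimension graphs and geometric intersection graphs.
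arXiv:2307.08162.
\bibitem{EGS} H.~Edelsbrunner, L.~J. Guibas and J.~Stolfi. Optimal point
location in a monotone subdivision. \emph{SIAM J. Comput.} 15, 1986.
\bibitem{Har} F.~Harary. On the notion of balance of a signed graph.
\emph{Michigan Math. J.} 2, 1953.
\bibitem{KLPS} K.~Kedem, R.~Livne, J.~Pach and M.~Sharir. On the union of
Jordan regions and collision-free translational motion amidst polygonal
obstacles. \emph{Discrete Comput. Geom.} 1, 1986.
\bibitem{KLSS} N.~Kumar, D.~Lokshtanov, S.~Saurabh and S.~Suri. A constant
factor approximation for navigating through connected obstacles in the plane.
SODA 2021.
\bibitem{KLSSX} N.~Kumar, D.~Lokshtanov, S.~Saurabh, S.~Suri and J.~Xue. Point
separation and obstacle removal by finding and hitting odd cycles. SoCG 2022.
arXiv:2203.08193.
\bibitem{LS} J.~Lynch and J.~Spalding-Jamieson. Subquadratic approximation
algorithms for separating two points with objects in the plane.
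arXiv:2507.22293.
\bibitem{Mat} J.~Matou\v sek. Range searching with efficient hierarchical
cuttings. \emph{Discrete Comput. Geom.} 10, 1993.
\bibitem{San} P.~Sankowski. Dynamic transitive closure via dynamic matrix
inverse. FOCS 2004.
\bibitem{SN} J.~Spalding-Jamieson and A.~M. Naredla. Separating two points with
obstacles in the plane: improved upper and lower bounds. arXiv:2504.17289,
2025.
\bibitem{Yap} C.-K. Yap. An $O(n\log n)$ algorithm for the Voronoi diagram of a
set of simple curve segments. \emph{Discrete Comput. Geom.} 2, 1987.
\end{thebibliography}

\appendix
\section{Static Intersection for Pieces of Disks}\label{app:disks}

We prove the disk case of Fact~\ref{fact:static}. The routine is that
of~\cite{SN}, with the distance query made explicit.

Let $R$ be the union of the red pieces. Since $R$ lies in the half-plane, a
blue piece meets $R$ exactly when its whole disk does. This happens when the
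centre of the disk lies in $R$ or within one radius of $\partial R$.

The union of at most $x$ disks has $O(x)$ boundary arcs~\cite{KLPS} and can be
built in $O(x\log x)$ time~\cite{Aur}. Clipping the union of the red disks
along $\ell$ gives $\partial R$ as $O(x)$ non-crossing circular arcs, segments
and points. The Voronoi diagram of such a set takes $O(x\log x)$ time to
build~\cite{Yap}. Locating each blue centre in $R$ and in this diagram takes
$O(\log x)$ time~\cite{EGS}, and decides both conditions. \qed

\end{document}
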